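# Subdiffusion on arbitrarily growing domains in any dimension: the diffusion limit and a sharp law of relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that subdiffuse in a growing medium are carried apart while they are trapped. The fractional equation for this process has been obtained by formal expansion, for growth along a line or along independent axes. Here we prove that a continuous time random walk on a domain of any dimension, under any smooth deformation, converges to the unique solution of a comoving fractional diffusion equation. For convex domains we then find the exact worst case, over all ways of distributing the growth, for the loss of memory of the initial condition. This gives a necessary and sufficient condition for mixing under all growth laws. The critical size is an explicit multiple of $t^{\alpha/2}(\ln\ln t)^{1-\alpha/2}$.

---

Cells and tissues change size and shape while molecules move through them, and the change is seldom the same at every point. Growth dilutes a concentration and separates the regions between which transport has to act. Its effects on ordinary diffusion have been studied in pattern formation and in cosmology [1,2]. In crowded media transport is often subdiffusive, with a mean squared displacement proportional to $t^\alpha$, $0<\alpha<1$. A standard model is the continuous time random walk (CTRW) with heavy tailed waiting times [3].

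Angstmann, Henry and McGann [4] derived the fractional equation for such a walk on an arbitrarily growing interval, and introduced a comoving fractional derivative to express it. Le Vot, Abad and Yuste [5] treated uniform expansion and showed that fast expansion freezes the comoving density. Abad *et al.* [6] added reactions, computed short time moments, and covered higher dimensions when the Cartesian directions decouple. A Langevin description of nonuniform expansion is given in [7]. The limits in these works are formal. Rigorous CTRW limits are available in the whole space [8], and an existence theory for time fractional Dirichlet problems on moving domains, with the memory taken at a fixed position, is given in [9]. To our knowledge, neither the convergence of the walk of [4] nor a criterion for its mixing under general growth has been established.

In the following we obtain three results. First we condition the walk on its random clock, which removes the memory, and prove the diffusion limit in any dimension together with uniqueness. Next we bound the distance between any two solutions on a convex domain by the survival probability of a free particle between two receding walls, and show that the bound cannot be improved. For ordinary diffusion on a static convex domain the corresponding bound is due to Loper [10]; see also the related estimates of Andrews and Clutterbuck [11]. Finally we determine exactly when this survival probability tends to zero. Throughout, $c$ and $C$ are positive constants that may change from line to line.

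We begin with the mapping between the fixed and growing domains. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. The growth is a smooth map $y=g(x,t)$, where each $g(\cdot,t)$ is a diffeomorphism of $\mathbb R^d$ and $g(x,0)=x$. It may stretch, shear or contract the medium. Write

$$\Omega_t=g(\Omega,t),\qquad \nu=\det\nabla g,\qquad \eta(g(x,t),t)=\partial_tg(x,t).$$

A function $\varphi$ on $\Omega$ corresponds to $\varphi^t=\varphi\circ g(\cdot,t)^{-1}$ on $\Omega_t$. A probability density $q$ on $\Omega$ corresponds to the density $\rho=(q/\nu)^t$. Diffusion with coefficient $D$ on $\Omega_t$ is described by the form

$$a_t(q,\varphi)=D\int_{\Omega_t}\nabla\rho\cdot\nabla\varphi^t\,dy=D\int_\Omega A\nabla(q/\nu)\cdot\nabla\varphi\,dx,\qquad A=\nu(\nabla g^{T}\nabla g)^{-1}.\tag{1}$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$. On bounded time intervals,

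$$|a_t(q,\varphi)|+|\partial_ta_t(q,\varphi)|\le C\|q\|_{H^1}\|\varphi\|_{H^1},\qquad a_t(q,q)\ge c\|q\|_{H^1}^2-C\|q\|^2.\tag{2}$$

Initial conditions $p_0$ will always be probability densities in $L^2(\Omega)$. By Lions' theorem [12], for any measurable, locally bounded $s(r)\ge0$ the equation

$$\langle q_u,\varphi\rangle=\langle p_0,\varphi\rangle-\int_0^ua_{s(r)}(q_r,\varphi)\,dr,\qquad\varphi\in H^1(\Omega),\tag{3}$$

has a unique solution in $L^2_{\rm loc}([0,\infty);H^1)$, and this solution is continuous in $L^2(\Omega)$. A source term that is small in $L^2(0,u;(H^1)')$ changes it by a uniformly small amount in $L^2(\Omega)$ on $[0,u]$.

We now consider the walk. A waiting particle is carried by the medium. At the end of a wait, at time $t$, it jumps from $y$ to $y+\varepsilon\xi$ if that point is in $\Omega_t$, and otherwise stays where it is. The steps $\xi$ are independent copies of any symmetric random vector with identity covariance. The fixed length jumps of [4] are the case $d=1$, $\xi=\pm1$, although there a jump at the wall is redirected rather than cancelled. The waiting times have the Mittag-Leffler density $\psi$, and we take $\varepsilon,\tau\to0$ with $D$ fixed, where

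$$\int_0^\infty e^{-\lambda t}\psi(t)\,dt=\frac1{1+(\tau\lambda)^\alpha},\qquad D=\frac{\varepsilon^2}{2\tau^\alpha}.\tag{4}$$

Let $S_u$ be the stable subordinator with $\mathbb Ee^{-\lambda S_u}=e^{-u\lambda^\alpha}$, and let $U_t=\inf\{u:S_u>t\}$. By Eq. (4), the jump times can be realised as the values of $S$ at the points of an independent Poisson process of rate $\tau^{-\alpha}$ [13]. Given $S$, the comoving position is therefore a Markov process in the operational time $u$. If $q^\varepsilon_u$ is its conditional density, the comoving density of the walker is

$$p^\varepsilon(t)=\mathbb E\,q^\varepsilon_{U_t}.\tag{5}$$

Put $\nabla_\varepsilon f(y)=[f(y+\varepsilon\xi)-f(y)]/\varepsilon$, and let $\chi$ be the indicator that $y$ and $y+\varepsilon\xi$ both lie in $\Omega_{S_u}$. By the symmetry of $\xi$, the conditional master equation is

$$\frac{d}{du}\langle q_u^\varepsilon,\varphi\rangle=-D\,\mathbb E_\xi\int G^\varepsilon_u\,\nabla_\varepsilon\varphi^{S_u}\,dy,\qquad G^\varepsilon_u=\chi\nabla_\varepsilon\rho^\varepsilon_u,\tag{6}$$

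where $\rho_u^\varepsilon$ is the corresponding density on $\Omega_{S_u}$.

To take the limit we adapt the energy method for nonlocal Neumann problems [14]. Fix $T$, and let $C_0$ bound $|\partial_t\ln\nu|$ on $\Omega\times[0,T]$. The weight $e^{-C_0S_u}/\nu(x,S_u)$ is nonincreasing for $u<U_T$. Testing Eq. (6) with $q^\varepsilon_u$ times this weight gives

$$\sup_{u\le U_T}\|q^\varepsilon_u\|^2+\int_0^{U_T}\mathbb E_\xi\int|G^\varepsilon_u|^2\,dy\,du\le C,\tag{7}$$

with $C$ independent of $\varepsilon$ and of the path $S$.

Fix the path. Along a subsequence, $\rho^\varepsilon\to\rho$ weakly in $L^2(du\,dy)$, and $G^\varepsilon\to G$ weakly in $L^2(du\,dy\,\mathbb P(d\xi))$. Let $\zeta\in C_c^\infty(\Omega)$. For $|\xi|\le n$ and small $\varepsilon$ we have $\chi=1$ on the support of $\zeta^{S_u}$, so that

$$\int G_u^\varepsilon\,\zeta^{S_u}dy=\int\rho_u^\varepsilon(y)\,\frac{\zeta^{S_u}(y-\varepsilon\xi)-\zeta^{S_u}(y)}{\varepsilon}\,dy .$$

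Multiply by $\xi\mathbf 1_{|\xi|\le n}$ and by a bounded function of $u$, and integrate over $\xi$ and $u$. Letting $\varepsilon\to0$ and then $n\to\infty$ shows that $\nabla\rho=\mathbb E_\xi[\xi G]$, which is square integrable.

For $\varphi\in C_c^\infty(\mathbb R^d)$, dominated convergence gives $\chi\nabla_\varepsilon\varphi^{S_u}\to\xi\cdot\nabla\varphi^{S_u}$ strongly in $L^2$. The time integral of Eq. (6) thus converges to Eq. (3) with $s(r)=S_r$. These test functions are dense in $H^1(\Omega)$, so the limit is the unique solution $q$ of that equation. It follows from Eqs. (6) and (7) that $q^\varepsilon_u\to q_u$ weakly for each $u$, without passing to a subsequence. Bounded convergence in Eq. (5) now gives

$$p^\varepsilon(t)\to p(t):=\mathbb E\,q_{U_t}\quad\text{weakly in }L^2(\Omega).\tag{8}$$

In particular $p(t)$ is a probability density.

The fractional derivative appears on averaging over the clock, as it does in the whole space [8]. Equation (7) gives $\int_0^{U_T}\|q_r\|_{H^1}^2dr\le C(1+U_T)$, which has finite mean. The image of $\mathbb P\otimes dr$ under $S_r$ is $t^{\alpha-1}dt/\Gamma(\alpha)$. Taking the conditional expectation of $q_r$ given $S_r=t$, we obtain $w\in L^1_{\rm loc}([0,\infty);H^1)$ such that

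$$\int_0^\infty f(t)w(t)\,dt=\mathbb E\int_0^\infty f(S_r)q_r\,dr\tag{9}$$

for bounded $f$ of compact support.

Almost surely a given $t>0$ is passed by a jump of $S$, so $q_{U_t}=\sum_rq_r\mathbf 1\{S_{r-}\le t<S_r\}$. The process $q_r$ is continuous and adapted, and jumps of $S$ larger than $z$ occur at rate $z^{-\alpha}/\Gamma(1-\alpha)$. The compensation formula [15] therefore gives

$$p(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}w(s)\,ds.\tag{10}$$

That is, $w={}_0\mathcal D_t^{1-\alpha}p$, the Riemann-Liouville derivative. Averaging Eq. (3) at $u=U_t$ and using Eq. (9), we find

$$\langle p(t),\varphi\rangle=\langle p_0,\varphi\rangle-\int_0^ta_s(w(s),\varphi)\,ds,\qquad\varphi\in H^1(\Omega).\tag{11}$$

We call $p$ a solution if Eqs. (10) and (11) hold for almost all $t$, with some $w\in L^1_{\rm loc}([0,\infty);H^1)$.

To see that the solution is unique, take the difference of two solutions and put $W(t)=\int_0^tw$. An integration by parts in Eq. (11) gives

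$$\langle\partial_t^\alpha W,\varphi\rangle+a_t(W,\varphi)=\int_0^t(\partial_sa_s)(W(s),\varphi)\,ds,$$

where $\partial_t^\alpha$ is the Caputo derivative. For absolutely continuous $W$ one has $2\langle\partial_t^\alpha W,W\rangle\ge\partial_t^\alpha\|W\|^2$ [16]. Taking $\varphi=W(t)$, integrating over $[0,h]$ and using Eq. (2), we obtain

$$\Big(\frac{h^{-\alpha}}{2\Gamma(1-\alpha)}-C\Big)\int_0^h\|W\|^2dt+(c-Ch)\int_0^h\|W\|_{H^1}^2dt\le0 .$$

Hence $W=0$ on $[0,h]$ for small $h$. There is then no history on $[0,h]$, and the argument repeats with the same $h$ until any given time is reached.

By Eq. (1), Eq. (11) is the weak form of

$$\frac{\partial p}{\partial t}=D\,\nabla\cdot\Big[A\nabla\Big(\frac{{}_0\mathcal D_t^{1-\alpha}p}{\nu}\Big)\Big]\tag{12}$$

with zero flux at the boundary. For $d=1$ we have $A=1/\nu$, and this is the auxiliary equation of [4] for $p/\nu$. On the growing domain it reads

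$$\frac{\partial\rho}{\partial t}+\nabla\cdot(\eta\rho)=D\,\Delta\Big(\frac1\nu\,{}^g_0\mathcal C_t^{1-\alpha}(\nu\rho)\Big),\tag{13}$$

where the function under the Laplacian has zero normal derivative on $\partial\Omega_t$. Here $\nu$ is expressed in the coordinate $y$, and the comoving derivative is

$${}^g_0\mathcal C_t^{1-\alpha}f=\frac{\partial_t+\eta\cdot\nabla}{\Gamma(\alpha)}\int_0^tf\big(g(g^{-1}(y,t),t'),t'\big)(t-t')^{\alpha-1}dt'.\tag{14}$$

The outer derivative is taken along the motion of the medium. This establishes our first result.

*In every dimension and for every smooth growth, Eq. (13) has a unique solution in the sense above. It is given by Eq. (8), and it is the weak limit of the density of the walk at each time.*

We now ask how quickly the initial condition is forgotten. For two solutions let

$$\mathcal M(t)=\tfrac12\int_{\Omega_t}|\rho-\rho'|\,dy=\tfrac12\int_\Omega|p-p'|\,dx .$$

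From here on every $\Omega_t$ is convex. We measure the growth by any smooth function $\ell$ such that, for all $x,x'\in\overline\Omega$,

$$\ell(t)-|g(x,t)-g(x',t)|\quad\text{is nonnegative and nondecreasing in }t.\tag{15}$$

For an interval with any nonnegative local growth rate, $\ell$ may be taken to be its length $L(t)$. For an expanding dilation it may be taken to be the diameter. Put $R=\ell/2$, which is nondecreasing.

Let $\beta$ be a one dimensional Brownian motion with variance $2Du$, independent of $S$. Then $X_t=\beta_{U_t}$ is free subdiffusion. Define

$$Q(t)=\mathbb P\big(|X_s|<R(s)\text{ for all }s\le t\big).\tag{16}$$

We have $X_s=\beta_r$ for $S_{r-}\le s\le S_r$. Since $R$ is nondecreasing, the event in Eq. (16) is the same as

$$|\beta_r|<R(S_{r-})\quad\text{for all }r\le U_t.\tag{17}$$

To compare $\mathcal M$ with $Q$, fix $S$ and let $q^n$ solve Eq. (3) with $s_n(r)=S_{j/n}$ for $j/n<r\le(j+1)/n$. Then $s_n(r)\le S_{r-}$, and $s_n(r)\to S_r$ for almost all $r$. The difference $q^n-q$ satisfies Eq. (3) with zero initial value and a source of norm at most $C|S_r-s_n(r)|\,\|q_r\|_{H^1}$. Hence $q^n_u\to q_u$ in $L^2(\Omega)$.

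On each step, $q^n$ follows the Neumann heat equation on a frozen convex domain. This is the law of reflected Brownian motion there [17]. Between steps the particle is moved by the growth.

Take two such particles, $Y$ and $Y'$, and use the mirror coupling [10,18]. With $e=(Y-Y')/|Y-Y'|$, we set

$$dY=\sqrt{2D}\,dB+dk,\qquad dY'=\sqrt{2D}\,(I-2ee^T)\,dB+dk'$$

until they meet, after which they move together. The terms $dk$ and $dk'$ are the inward pushes at the wall, and convexity gives $e\cdot dk\le0\le e\cdot dk'$.

Consider the slack $H_r=R(s_n(r))-|Y_r-Y'_r|/2$, and realise $\beta$ as $-\sqrt{2D}\int e\cdot dB$. Before the particles meet, Itô's formula shows that $H-\beta$ is nondecreasing within each step. By Eq. (15), $H$ is nonnegative and does not decrease between steps. Consequently, as long as they have not met,

$$\hat\beta_r:=\beta_r-\min_{r'\le r}\beta_{r'}\le H_r<R(S_{r-}).$$

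By Lévy's theorem the process $\hat\beta$ has the law of $|\beta|$. The total variation distance between the two laws at $u=U_t$ is at most the probability of not having met. It is therefore at most the conditional probability of the event (17). Letting $n\to\infty$ and averaging over $S$, we obtain

$$\mathcal M(t)\le Q(t).\tag{18}$$

The bound is approached when all new material is inserted at the centre of an interval. Let $\ell$ be any smooth, positive, nondecreasing function. Take $\Omega_t=(-R(t),R(t))$, with $g$ the flow of

$$\eta(y,t)=R'(t)\,\theta\big(y/\delta(t)\big).\tag{19}$$

Here $\theta$ is smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$, while $\delta$ is smooth and nonincreasing with $0<\delta<R(0)/2$. The local growth rate is nonnegative and the length is $\ell$. Given $0<\kappa<1$, let $p_0$ be supported within $\kappa R(0)/2$ of the right wall, and let $p_0'$ be its mirror image.

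In the stepwise process, the law of a particle that has reached $0$ is symmetric from then on. So $\int_{x>0}(q_u^n-q_u'^{\,n})\,dx$ equals the probability that the particle started from $p_0$ has not reached $0$.

While this particle is to the right of $\delta$, growth does not alter its distance from the right wall. That distance is then $\max(z_0+\beta_r,\hat\beta_r)$, where $z_0$ is its initial value. With probability at least $1-\kappa$, $z_0+\beta$ reaches $0$ before $R(0)/2$, and from then on the distance is $\hat\beta$. Writing $\tilde R=R-\delta$, we get

$$\int_{x>0}(q_u^n-q_u'^{\,n})\,dx\ge\mathbb P\big(\hat\beta_r<\tilde R(s_n(r))\text{ for all }r\le u\ \big|\ S\big)-\kappa .$$

Set $u=U_t$. If $\hat\beta_{U_s}<\tilde R(s)$ on $[0,t]$, then by continuity the gap has a positive minimum. Uniform continuity of $\hat\beta$ then shows that the event above holds for all large $n$. Fatou's lemma and an average over $S$ give

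$$\mathcal M(t)\ge\mathbb P\big(|X_s|<R(s)-\delta(s)\text{ for all }s\le t\big)-\kappa .\tag{20}$$

It remains to choose $\delta$. Let $T_b$ be the first time that $|X|\ge R-b$. As $b\downarrow0$, $T_b$ increases to $T_0$. The law of $T_0$ has no finite atoms, because $X_t$ has a density. The distribution functions therefore converge uniformly on bounded intervals, and there are $b_i>0$ with

$$\sup_{t\le i}\mathbb P(T_{b_i}\le t<T_0)\le2^{-i}\kappa,\qquad i=1,2,\dots$$

Choose $\delta\le b_i$ on $[i-1,i]$. If $|X|$ reaches $R-\delta$ during $[i-1,i]$ and by time $t<T_0$, then $T_{b_i}\le\min(i,t)<T_0$. Summing over $i$, the right side of Eq. (20) is at least $Q(t)-2\kappa$ for every $t$.

For $d>1$, take the product of such an interval, of length $\ell-b$, with a fixed cube of diameter $b$. This satisfies Eq. (15), and data uniform across the cube evolve as in one dimension. Letting $b\to0$ at fixed $t$ completes our second result.

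*In every dimension, the supremum of $\mathcal M(t)$ over all convex growth laws satisfying Eq. (15), and all initial densities, is exactly $Q(t)$. On an interval of prescribed length $\ell$, a single growth law and a single pair of initial densities come within any given tolerance of $Q(t)$ at all times.*

An explicit rate follows. The time $V=U_{T_0\wedge t}$ is an integrable stopping time for $(\beta,S)$, by Eq. (17). Wald's identity gives $2D\,\mathbb EV\le J(t)$, where

$$J(t)=\mathbb E\,R(T_0\wedge t)^2=R(0)^2+\int_0^tQ\,d(R^2).$$

Also $T_0\wedge t\le\sum_{r\le V}\min(S_r-S_{r-},t)$. By the compensation formula this sum has mean $\mathbb EV\,t^{1-\alpha}/\Gamma(2-\alpha)$. Markov's inequality gives $Q(t)\le J(t)/[2D\Gamma(2-\alpha)t^\alpha]$, and Gronwall's inequality then gives

$$\mathcal M(t)\le Q(t)\le\frac{\ell(0)^2}{Kt^\alpha}\exp\Big(\frac1K\int_0^ts^{-\alpha}\,d\,\ell(s)^2\Big),\qquad K=8D\,\Gamma(2-\alpha).\tag{21}$$

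If $\ell=O(t^{\alpha'})$ with $\alpha'<\alpha/2$, the integral is bounded. Relaxation is then $O(t^{-\alpha})$, as on a static domain, however the growth is distributed. This order is exact for $Q$, since $Q(t)\ge\mathbb P(\max_{r\le1}|\beta_r|<R(0))\,\mathbb P(S_1>t)$.

We turn to the condition for $Q(t)\to0$. Put $\gamma=\alpha/2$. Evaluating $S$ at the first passage time of $\beta$ above $r$ gives a stable subordinator $\sigma_r$, with $\mathbb Ee^{-\lambda\sigma_r}=\exp(-r\lambda^\gamma/\sqrt D)$; this connection is used in [19]. The running maximum $M_t$ of $X$ satisfies $\{M_t>r\}\subset\{\sigma_r\le t\}\subset\{M_t\ge r\}$. Define

$$\Lambda(r,t)=\sup_{\lambda>0}\Big(\frac{r\lambda^\gamma}{\sqrt D}-\lambda t\Big)=(1-\gamma)\Big(\frac{\gamma^\gamma\,r}{\sqrt D\,t^\gamma}\Big)^{1/(1-\gamma)}.\tag{22}$$

The probability $\mathbb P(\sigma_r\le t)$ depends only on $\Lambda=\Lambda(r,t)$, and is asymptotic to $(2\pi\gamma\Lambda)^{-1/2}e^{-\Lambda}$ as $\Lambda\to\infty$ [20]. Hence

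$$cf(\Lambda)\le\mathbb P(M_t\ge r)=\mathbb P(\sigma_r\le t)\le Cf(\Lambda),\qquad f(\Lambda)=(1+\Lambda)^{-1/2}e^{-\Lambda}.\tag{23}$$

With $\Lambda_t=\Lambda(R(t),t)$, the deciding quantity is

$$\mathcal I=\int_1^\infty(1+\Lambda_t)^{1/2}e^{-\Lambda_t}\,\frac{dt}t.\tag{24}$$

This is a test of Kolmogorov-Erdős type, and for monotone $\Lambda_t$ it is Breiman's test for stable subordinators [21]. Growth may come in bursts, so that $\Lambda_t$ need not be monotone. We therefore give a proof that uses only the monotonicity and continuity of $R$.

Let $\mathcal E_t=\{\sigma_{R(t)}\le t\}$, and consider the event that $\mathcal E_t$ occurs at arbitrarily large times. It is certain if $R$ is bounded. Otherwise it has probability zero or one, by the Hewitt-Savage law for the increments of $\sigma$. Whenever it occurs, $X$ reaches the wall. So if it has positive probability, then $Q(\infty)=0$.

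Suppose that $\Lambda_t\le1$ at arbitrarily large times. At each such time $\mathbb P(\mathcal E_t)\ge c$, and $\Lambda_s\le C$ on $[t/2,t]$. Thus $Q(\infty)=0$ and $\mathcal I=\infty$. We may therefore assume that $\Lambda_t\ge1$ for $t\ge t_0$.

First let $\mathcal I<\infty$. Define $t_{j+1}=t_j(1+1/\Lambda_j)$, where $\Lambda_j=\Lambda_{t_j}$, so that $t_j\to\infty$. Since $\gamma/(1-\gamma)<1$, we have $\Lambda(R(t_j),t_{j+1})\ge\Lambda_j-1$. The probability that $M\ge R$ somewhere in $[t_j,t_{j+1}]$ is thus at most $Cf(\Lambda_j)$.

The same inequality gives $\Lambda_{j-1}\le\Lambda_j+1\le2\Lambda_j$. Hence $[t_{j-1},t_j]$ contains the interval from $t_j/(1+1/(2\Lambda_j))$ to $t_j$. On this interval $\Lambda_t\le\Lambda_j+1$, so it contributes at least $cf(\Lambda_j)$ to $\mathcal I$. The Borel-Cantelli lemma, applied to $X$ and $-X$, shows that $|X_t|<R(t)$ for all large $t$, almost surely.

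For some $u_1$, then, there is positive probability that $|\beta_r|<R(S_{r-})$ for all $r\ge u_1$. Conditional on $S$ and $|\beta_{u_1}|$, this probability is nonincreasing in $|\beta_{u_1}|$, because reflected Brownian motions can be coupled in order. With positive probability $|\beta|$ stays below $R(0)$ on $[0,u_1]$ and ends as close to zero as we please. Therefore $Q(\infty)>0$.

Now let $\mathcal I=\infty$, and put $N_T=\int_{t_0}^T\mathbf 1_{\mathcal E_t}\Lambda_t\,dt/t$. By Eq. (23), $\mathbb EN_T\to\infty$. To estimate the second moment, take $s<t$ and write

$$z=\ln(t/s),\qquad m=\min(\Lambda_s,\Lambda_t),\qquad\bar m=\max(\Lambda_s,\Lambda_t).$$

There are three cases.

(i) Let $e^{\gamma z}\ge\bar m$. Then $\Lambda_tR(s)/R(t)=\Lambda_s^{1-\gamma}\Lambda_t^\gamma e^{-\gamma z}\le1$, so $\Lambda(R(t)-R(s),t)\ge\Lambda_t-2$. Independence of the increments of $\sigma$ gives $\mathbb P(\mathcal E_s\cap\mathcal E_t)\le C\,\mathbb P(\mathcal E_s)\mathbb P(\mathcal E_t)$.

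(ii) Let $e^{\gamma z}<\bar m$ and $\bar m>2m$. Bounding the intersection by the less likely event gives

$$\Lambda_s\Lambda_t\,\mathbb P(\mathcal E_s\cap\mathcal E_t)\le Cm\bar me^{-\bar m}\le Cmf(m)\exp(-e^{\gamma z}/4).$$

(iii) Let $e^{\gamma z}<\bar m\le2m$. Lower $R(s)$ and $R(t)$ to the levels $r$ and $re^{\gamma z}$ at which both exponents equal $m$. This enlarges both events. The maximiser $\lambda$ in Eq. (22) for $\Lambda(r,s)$ satisfies

$$\frac{r\lambda^\gamma}{\sqrt D}=\frac m{1-\gamma},\qquad\lambda s=\frac{\gamma m}{1-\gamma}.$$

Since $\Lambda(r,s-x)\ge m+\lambda x$, Eq. (23) gives $\mathbb P(\sigma_r\le s-x)\le Cf(m)e^{-\lambda x}$. For $0<\omega\le1/2$ it follows that $\mathbb E[\mathbf 1_{\sigma_r\le s}\,e^{\omega\lambda(s-\sigma_r)}]\le Cf(m)$. The exponential Markov inequality and independence of increments now give

$$\mathbb P(\mathcal E_s\cap\mathcal E_t)\le Cf(m)\exp\Big(\frac m{1-\gamma}\big[\gamma\omega(e^z-1)-\omega^\gamma(e^{\gamma z}-1)\big]\Big).$$

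Take $\omega=e^{-z}/2$, and use $1-e^{-\gamma z}\ge\gamma(1-e^{-z})$ and $2^{-\gamma}>1/2$. The result is

$$\Lambda_s\Lambda_t\,\mathbb P(\mathcal E_s\cap\mathcal E_t)\le Cmf(m)\cdot m\,e^{-cm(1-e^{-z})}.\tag{25}$$

The factor $me^{-cm(1-e^{-z})}$ has a bounded integral over $0<z<\gamma^{-1}\ln2m$, uniformly in $m\ge1$.

Pairs in case (i) contribute at most $C(\mathbb EN_T)^2$ to $\mathbb EN_T^2$. In cases (ii) and (iii), fix the time at which the minimum $m$ is attained and integrate over the other time. These pairs contribute at most $C\,\mathbb EN_T$. The Paley-Zygmund inequality then gives $\mathbb P(N_\infty=\infty)>0$, and hence $Q(\infty)=0$.

To use the product domains when $d>1$, we check that convergence of $\mathcal I$ survives the replacement of $\ell$ by $\ell-b$, for $b<\ell(0)$. The replacement lowers $\Lambda_t$ by at most $C\Lambda_t/\ell(t)=C(\Lambda_t/t)^\gamma$. This is bounded where $\Lambda_t\le t$, and elsewhere the new value is at least $ct$. We have thus proved our third result.

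*Let $\ell$ be any smooth, positive, nondecreasing function. In each dimension, $\mathcal M(t)\to0$ for all convex growth laws satisfying Eq. (15), and all initial densities, if and only if $\mathcal I=\infty$.*

The critical size corresponds to $\Lambda_t=\ln\ln t$, which is

$$\ell_c(t)=\frac{2\sqrt D\;t^{\alpha/2}(\ln\ln t)^{1-\alpha/2}}{(\alpha/2)^{\alpha/2}(1-\alpha/2)^{1-\alpha/2}}.\tag{26}$$

If $\ell\le\ell_c$ at large times, every growth law mixes. If $\ell\ge(1+\kappa)\ell_c$ at large times, for some $\kappa>0$, there is a growth law that retains information about the initial condition forever.

This threshold differs from the one for uniform growth. On a uniformly growing interval, Eq. (3) is the static heat equation run for the time $\Theta_u=\int_0^u[L(0)/L(S_r)]^2dr$. The initial condition is forgotten precisely when $\Theta_\infty=\infty$ almost surely. Since $L$ is nondecreasing, the Markov property gives $\mathbb E\Theta_{U_t}^2\le2(\mathbb E\Theta_{U_t})^2$. By the Paley-Zygmund inequality and the Hewitt-Savage law, the condition is $\mathbb E\Theta_\infty=\infty$, that is,

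$$\int_1^\infty t^{\alpha-1}L(t)^{-2}\,dt=\infty.\tag{27}$$

For power laws this is the freezing threshold $t^{\alpha/2}$ of [5]. Now take $L(t)\sim t^{\alpha/2}(\ln t)^k$ with $0<k\le1/2$. Uniform growth then erases the initial condition, while growth concentrated at the centre, with the same length at every instant, does not.

In this work we have shown that the comoving fractional diffusion equation is the limit of the underlying walk, and is uniquely solvable, for any smooth deformation of a domain in any dimension. On convex domains its slowest possible relaxation is given exactly by Eq. (16), and Eq. (24) decides whether mixing is guaranteed. The relaxation results use convexity, and the limit has been proved for Mittag-Leffler waiting times, without a rate. Domains with narrow necks, and systems with reactions, are natural next cases.

---

[1] E. J. Crampin, E. A. Gaffney, P. K. Maini, Bull. Math. Biol. 61 (1999) 1093.

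[2] S. B. Yuste, E. Abad, C. Escudero, Phys. Rev. E 94 (2016) 032118.

[3] R. Metzler, J. Klafter, Phys. Rep. 339 (2000) 1.

[4] C. N. Angstmann, B. I. Henry, A. V. McGann, Generalised fractional diffusion equations for subdiffusion on arbitrarily growing domains, arXiv:1706.07168.

[5] F. Le Vot, E. Abad, S. B. Yuste, Continuous-time random-walk model for anomalous diffusion in expanding media, arXiv:1706.06793.

[6] E. Abad, C. N. Angstmann, B. I. Henry, A. V. McGann, F. Le Vot, S. B. Yuste, Phys. Rev. E 102 (2020) 032111.

[7] Langevin picture of subdiffusion in nonuniformly expanding medium, arXiv:2303.14924.

[8] B. Baeumer, P. Straka, Fokker-Planck and Kolmogorov backward equations for continuous time random walk scaling limits, Proc. Amer. Math. Soc. 145 (2017) 399.

[9] Y. Nakajima, Time-fractional nonlinear evolution equations with time-dependent constraints, arXiv:2601.12352.

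[10] J. Loper, Uniform ergodicity for Brownian motion in a bounded convex set, arXiv:1801.05887.

[11] B. Andrews, J. Clutterbuck, Proof of the fundamental gap conjecture, J. Amer. Math. Soc. 24 (2011) 899.

[12] J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972, Ch. 3.

[13] M. M. Meerschaert, E. Nane, P. Vellaisamy, Electron. J. Probab. 16 (2011) 1600.

[14] F. Andreu-Vaillo, J. M. Mazón, J. D. Rossi, J. J. Toledo-Melero, Nonlocal Diffusion Problems, AMS, 2010.

[15] J. Bertoin, Lévy Processes, Cambridge University Press, 1996.

[16] A. A. Alikhanov, Differ. Equ. 46 (2010) 660.

[17] H. Tanaka, Hiroshima Math. J. 9 (1979) 163; R. F. Bass, P. Hsu, Proc. Amer. Math. Soc. 108 (1990) 1007.

[18] T. Lindvall, L. C. G. Rogers, Ann. Probab. 14 (1986) 860.

[19] E. Nane, Laws of the iterated logarithm for a class of iterated processes, arXiv:0806.3126; M. Magdziarz, R. L. Schilling, Asymptotic properties of Brownian motion delayed by inverse subordinators, arXiv:1311.6043.

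[20] V. M. Zolotarev, One-Dimensional Stable Distributions, AMS, 1986, Sec. 2.5.

[21] L. Breiman, A delicate law of the iterated logarithm for non-decreasing stable processes, Ann. Math. Statist. 39 (1968) 1818; correction, 41 (1970) 1126.
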